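\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\As}{\mathcal{A}_{\mathcal{S}}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\nw}{\nu_{\vec w}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Weighted bounds by a Vitali selection]
{Weighted bounds for multilinear operators with non-smooth kernels by a Vitali selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

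\subjclass[2020]{Primary: 42B20, 42B25.}
\keywords{Multilinear singular integrals, multiple weights, sparse domination, Vitali selection}

\begin{abstract}
We give a short proof of the quantitative weighted bounds of Bui, Conde-Alonso, Duong and Hormozi for multilinear singular integrals with non-smooth kernels, in the whole range of exponents. To each dyadic cube we attach a large set of good points, and we keep the cube if this set misses the good sets of the cubes kept before. The resulting family is sparse by definition, and it dominates the operator by a finite telescoping sum. The weighted bound then comes from one pointwise comparison between the weights and their averages. The proof uses no Calder\'on--Zygmund decomposition, local mean oscillation formula, maximal truncation or shifted dyadic grid.
\end{abstract}

\maketitle

\section{Introduction}

For $1<p<\infty$, Muckenhoupt \cite{Mu} identified $A_p$ as the class of weights $w$ for which the Hardy--Littlewood maximal operator is bounded on $L^p(w)$. The quantitative side of this theory asks how operator norms grow with the characteristic $[w]_{A_p}$. Buckley \cite{Bu} answered the question for the maximal operator and Petermichl \cite{Pet} for the Hilbert transform. Hyt\"onen \cite{Hyt} then proved that every Calder\'on--Zygmund operator satisfies
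\begin{equation}\label{eq:A2}
\|T\|_{L^p(w)\to L^p(w)}\le C_{T,n,p}\,[w]_{A_p}^{\max(1,\frac1{p-1})}.
\end{equation}
Lerner \cite{Ler13} reduced \eqref{eq:A2} to the same inequality for positive sparse operators, and his norm comparison was made pointwise in \cite{CR,LN,La}. The analogue of \eqref{eq:A2} for multilinear Calder\'on--Zygmund operators and the multiple weights of \cite{LOPTT} was obtained in \cite{DLP,LMS,CR,LN}.

Bui, Conde-Alonso, Duong and Hormozi \cite{BCDH} extended these bounds to the following larger class. Let $T$ be an $m$-linear operator on Schwartz functions on $\Rn$ with a kernel $K$, in the sense that
\[
T\vec f(x)=\int_{(\Rn)^m}K(x,\vec z\,)\,f_1(z_1)\cdots f_m(z_m)\,d\vec z,
\qquad x\notin\bigcap_{i=1}^m\supp f_i .
\]
For a ball $B$ put $S_0(B)=B$ and $S_j(B)=2^jB\setminus2^{j-1}B$, $j\ge1$. The hypotheses involve a fixed exponent $1\le p_0<\infty$.

\begin{itemize}
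\item[\textbf{(H1)}] $T$ is bounded from $L^{p_0}\times\dots\times L^{p_0}$ to $L^{p_0/m,\infty}$.
\item[\textbf{(H2)}] There are $\delta>n/p_0$ and $C>0$ such that
\[
\|K(x,\cdot)-K(y,\cdot)\|_{L^{p_0'}(S_{j_1}(B)\times\dots\times S_{j_m}(B))}
\le C\,\frac{|x-y|^{m(\delta-n/p_0)}}{|B|^{m\delta/n}}\,2^{-m\delta j}
\]
whenever $B$ is a ball, $x,y\in\frac12B$ and $j=\max(j_1,\dots,j_m)\ge1$.
\end{itemize}
By (H1) we regard $T$ as defined on $(L^{p_0})^m$, where it is continuous with respect to convergence in measure.

Our goal is a simpler proof of the main theorem of \cite{BCDH}, which is Theorem~\ref{thmC} below. We write $\av{f}_E=|E|^{-1}\int_Ef$ and $\av{f}_{E,p_0}=\av{|f|^{p_0}}_E^{1/p_0}$. For a cube $Q$, let $Q^*$ be the concentric ball of radius $2\diam Q$, and let $\D(Q)$ consist of $Q$ and its dyadic descendants. A family $\Sp$ of cubes is \emph{sparse} if there are pairwise disjoint measurable sets $E_Q\subset Q$, $Q\in\Sp$, with $|E_Q|\ge|Q|/2$. In that case we set
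\[
\As\vec f=\sum_{Q\in\Sp}\Big(\prod_{i=1}^m\av{f_i}_{Q^*,p_0}\Big)\chi_Q .
\]
The first ingredient is a local pointwise bound.

\begin{ltheorem}\label{thmA}
Let $T$ satisfy \textup{(H1)} and \textup{(H2)}. For every $\vec f\in(L^{p_0})^m$ and every cube $Q_0$ there is a sparse family $\Sp\subset\D(Q_0)$ such that
\[
|T(\vec f\chi_{Q_0^*})|\lesssim\As\vec f\qquad\text{a.e. on }Q_0 .
\]
\end{ltheorem}

The second is a weighted estimate for $\As$. From now on
\begin{equation}\label{eq:exponents}
p_0<p_1,\dots,p_m<\infty,\qquad
\frac1p=\sum_{i=1}^m\frac1{p_i},\qquad
\beta=\max\Big(1,\frac{(p_1/p_0)'}{p},\dots,\frac{(p_m/p_0)'}{p}\Big).
\end{equation}
In particular $p\le1$ is allowed. The weight classes are recalled in Section~\ref{sec:prelim}.

\begin{ltheorem}\label{thmB}
If $\Sp$ is sparse and $\vec w\in A_{\vec P/p_0}$, then
\[
\|\As\vec f\|_{L^p(\nw)}\lesssim[\vec w]_{A_{\vec P/p_0}}^{\beta}\prod_{i=1}^m\|f_i\|_{L^{p_i}(w_i)} .
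\]
\end{ltheorem}

Together they give the main result.

\begin{ltheorem}[\cite{BCDH}]\label{thmC}
Let $T$ satisfy \textup{(H1)} and \textup{(H2)}, let the exponents be as in \eqref{eq:exponents}, and let $\vec w\in A_{\vec P/p_0}$. Then
\[
\|T\vec f\|_{L^p(\nw)}\lesssim[\vec w]_{A_{\vec P/p_0}}^{\beta}\prod_{i=1}^m\|f_i\|_{L^{p_i}(w_i)}
\]
for all $f_i\in L^{p_0}\cap L^{p_i}(w_i)$. Hence $T$ extends to $L^{p_1}(w_1)\times\dots\times L^{p_m}(w_m)$ with the same bound.
\end{ltheorem}

All three statements are known, and our contribution is the proof. The argument in \cite{BCDH} combines Lerner's local mean oscillation formula with a separate domination theorem for sparse operators of complexity $k$. Li \cite{Li} replaced both tools by the grand maximal truncation of \cite{Ler16}. Lerner and Ombrosi \cite[Theorem 3.4]{LO} then removed the need for that operator. Their proof of Theorem~\ref{thmA} is the simplest we know and the closest to ours. It applies the Calder\'on--Zygmund decomposition to the indicator of an exceptional set, derives a recursive inequality, iterates it through infinitely many generations, and obtains sparseness from the measures of the stopping cubes. The operator-free principles \cite[Theorem 3.2]{LLO} and \cite[Proposition 5.1]{DP}, and the recent \cite[Lemma 3.2]{Ler26}, use the same stopping construction.

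We take from \cite{LO} the good sets and the comparison of two truncations at a common good point, that is, Lemma~\ref{lem:kernel} and Step 1 of Section~\ref{sec:A}. We replace the rest by the selection rule of Vitali's covering lemma, applied to the good sets instead of the cubes. The selected good sets are themselves the sets $E_Q$. Thus there is no decomposition to perform, no packing estimate to prove, and no remainder to send to zero. We are not aware of an earlier use of this rule in sparse domination. The greedy algorithm of Rey \cite{Rey} solves a different problem, that of finding the sets $E_Q$ for a given family.

For Theorem~\ref{thmB} we follow the plan of \cite{CMP,Moen,LMS}: dualize, and pass to weighted maximal functions. As in \cite{Ler08,Ler16} we use centered ones, so that no dyadic grid is needed. The usual bookkeeping with the weighted measures of the sets $E_Q$ is replaced by the pointwise inequality \eqref{eq:ratios}. It accounts for the exponent $\beta$ in one line, for $p\le1$ and $p>1$ alike.

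Section~\ref{sec:prelim} collects the definitions, the classical maximal theorems, and the one consequence of (H2) that we need. Theorem~\ref{thmA} is proved in Section~\ref{sec:A}, and Theorems~\ref{thmB} and~\ref{thmC} in Section~\ref{sec:BC}. Apart from the maximal theorems, the only result quoted in the proofs is Lebesgue's differentiation theorem.

Cubes are half-open, with sides parallel to the axes, and $\vec f\chi_E$ means $(f_1\chi_E,\dots,f_m\chi_E)$. Constants implicit in $\lesssim$ depend only on $n$, $m$, the exponents, and the constants in (H1) and (H2).

\section{Preliminaries}\label{sec:prelim}

\subsection{Multiple weights}
Let $w_1,\dots,w_m$ be measurable, positive and finite almost everywhere. Put
\[
a=\frac p{p_0},\qquad a_i=\frac{p_i}{p_0},\qquad
\nu=\nw=\prod_{i=1}^mw_i^{p/p_i},\qquad\sigma_i=w_i^{1-a_i'} .
\]
Following \cite{LOPTT}, we say that $\vec w\in A_{\vec P/p_0}$ if
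\[
[\vec w]=[\vec w]_{A_{\vec P/p_0}}=\sup_Q\,\av{\nu}_Q\prod_{i=1}^m\av{\sigma_i}_Q^{a/a_i'}<\infty,
\]
where $Q$ ranges over all cubes. Then $\nu$ and the $\sigma_i$ are locally integrable. Directly from the definitions,
\begin{equation}\label{eq:identities}
\nu\prod_{i=1}^m\sigma_i^{a/a_i'}=1,\qquad w_i=\sigma_i^{1-a_i}.
\end{equation}

\subsection{Maximal functions}
Let $M$ be the Hardy--Littlewood maximal operator over balls, and let
\[
\Mm\vec h(x)=\sup_{B\ni x}\prod_{i=1}^m\av{h_i}_{B,p_0}.
\]
The set $\{\Mm\vec h>t\}$ is covered by the sets $\{M(|h_i|^{p_0})>t^{p_0/m}\}$. Normalizing $\|h_i\|_{L^{p_0}}=1$ and using the weak type $(1,1)$ of $M$, we see that $\Mm$ satisfies the bound in (H1).

For a locally integrable weight $u$, consider the centered operator
\[
M_uh(x)=\sup_{t>0}\frac1{u(B(x,t))}\int_{B(x,t)}|h|\,u .
\]
The maximal theorem for Radon measures \cite[Theorem 2.19]{Ma} states that
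\begin{equation}\label{eq:centered}
\|M_uh\|_{L^q(u)}\le C_{n,q}\|h\|_{L^q(u)},\qquad1<q\le\infty,
\end{equation}
with a constant independent of $u$. (The case $q=\infty$ is trivial.)

\subsection{The kernel estimate}
The following standard lemma is our only use of the kernel; compare \cite{Li,LO}.

\begin{lemma}\label{lem:kernel}
Let $\vec h\in(L^{p_0})^m$, let $B$ be a ball, and let $U=T\vec h-T(\vec h\chi_B)$. For all $x,y\in\frac12B$ outside a null set,
\begin{equation}\label{eq:kernel}
|U(x)-U(y)|\lesssim\sup_{j\ge1}\prod_{i=1}^m\av{h_i}_{2^jB,p_0}\le\Mm\vec h(y).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that each $h_i\in C_c^\infty$ vanishes near $\partial B$. Splitting $h_i=h_i\chi_B+h_i\chi_{B^c}$, we write $U$ as a sum of terms in which some entry vanishes on $B$. Hence
\[
U(x)-U(y)=\int_{(\Rn)^m\setminus B^m}\big(K(x,\vec z\,)-K(y,\vec z\,)\big)\prod_{i=1}^mh_i(z_i)\,d\vec z .
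\]
By H\"older's inequality and (H2), a set $S_{j_1}(B)\times\dots\times S_{j_m}(B)$ with $\max_ij_i=j\ge1$ contributes at most $C2^{-jm(\delta-n/p_0)}\prod_i\av{h_i}_{2^jB,p_0}$. There are at most $(j+1)^m$ such sets, and summing in $j$ gives \eqref{eq:kernel}.

These tuples are dense in $(L^{p_0})^m$, and the supremum in \eqref{eq:kernel} is continuous on that space. By (H1), $U$ depends continuously on $\vec h$ in measure. The general case follows by passing to an a.e.\ convergent subsequence.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec:A}

All cubes in this section belong to $\D(Q_0)$, and $\widehat P$ is the parent of $P\ne Q_0$. Set
\[
F_Q=T(\vec f\chi_{Q^*}),\qquad\lambda_Q=\prod_{i=1}^m\av{f_i}_{Q^*,p_0}.
\]
If $P\subset Q$, then $P\subset\frac12P^*$ and $P^*\subset Q^*$. So Lemma~\ref{lem:kernel}, with $\vec h=\vec f\chi_{Q^*}$ and $B=P^*$, applies to $U=F_Q-F_P$ on $P$. We discard the countably many null sets that arise in this way.

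\medskip
\noindent\textbf{Step 1. Good sets.} Define
\[
G_Q=\big\{x\in Q:\ |F_Q(x)|\le A\lambda_Q\ \text{ and }\ \Mm(\vec f\chi_{Q^*})(x)\le A\lambda_Q\big\}.
\]
The weak type bounds for $T$ and $\Mm$ give $|Q\setminus G_Q|\lesssim A^{-p_0/m}|Q|$. We fix $A\lesssim1$ so that
\begin{equation}\label{eq:large}
|Q\setminus G_Q|\le2^{-n-1}|Q|\qquad\text{for all }Q.
\end{equation}
Write $P\prec Q$ if $P\subset Q$ and $G_P\cap G_Q\ne\emptyset$. Then
\begin{equation}\label{eq:link}
P\prec Q\quad\Longrightarrow\quad\lambda_P\lesssim\lambda_Q\ \text{ and }\ |F_Q-F_P|\lesssim\lambda_Q\text{ on }P.
\end{equation}
Indeed, take $y\in G_P\cap G_Q$. We have $\lambda_P\le\Mm(\vec f\chi_{Q^*})(y)\le A\lambda_Q$, and for $x\in P$ Lemma~\ref{lem:kernel} gives
\[
|F_Q(x)-F_P(x)|\le|F_Q(y)|+|F_P(y)|+C\Mm(\vec f\chi_{Q^*})(y)\lesssim\lambda_Q .
\]

\medskip
\noindent\textbf{Step 2. Selection.} List the cubes in order of non-increasing size. \emph{Put a cube into $\Sp$ if its good set is disjoint from the good sets of all cubes put into $\Sp$ before it.}

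By \eqref{eq:large}, $\Sp$ is sparse with $E_Q=G_Q$. Moreover, every cube $Q$ satisfies $Q\prec R$ for some $R\in\Sp$. If $Q$ was selected, take $R=Q$. If not, $G_Q$ meets $G_R$ for an earlier $R\in\Sp$, and then $R\supset Q$.

\medskip
\noindent\textbf{Step 3. Telescoping.} Let $P\ne Q_0$. By \eqref{eq:large}, each of $G_P$ and $G_{\widehat P}$ misses at most half of $P$, and $G_P$ misses less, so $P\prec\widehat P$. By Step 2, $\widehat P\prec R$ for some $R\in\Sp$. Using \eqref{eq:link} twice, we have found $R\in\Sp$ with
\[
R\supsetneq P,\qquad\lambda_P\lesssim\lambda_R,\qquad|F_R-F_P|\lesssim\lambda_R\text{ on }P.
\]
Repeating this until we reach $Q_0$, we get a finite chain $P=R_0\subsetneq R_1\subsetneq\dots\subsetneq R_k=Q_0$ with $R_1,\dots,R_k\in\Sp$. For $x\in G_P$ we have $|F_P(x)|\le A\lambda_P\lesssim\lambda_{R_1}$, and therefore
\[
|F_{Q_0}(x)|\le|F_P(x)|+\sum_{j=1}^k|F_{R_j}(x)-F_{R_{j-1}}(x)|\lesssim\sum_{j=1}^k\lambda_{R_j}\le\As\vec f(x).
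\]
The constant does not depend on $P$ or $k$. The points of $Q_0$ that lie in no such $G_P$ occupy at most a quarter of each cube $P\ne Q_0$, so they form a null set by Lebesgue's differentiation theorem. This proves Theorem~\ref{thmA}.\qed

\section{Proof of Theorem \ref{thmB} and Theorem \ref{thmC}}\label{sec:BC}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Keep the notation $\lambda_Q$, and let $s=\min(1,p)$ and $q=p/s\ge1$. Since $(\As\vec f)^s\le\sum_Q\lambda_Q^s\chi_Q$, by duality it suffices to prove
\begin{equation}\label{eq:dual}
\sum_{Q\in\Sp}\lambda_Q^s\int_Qg\,\nu\lesssim[\vec w]^{\beta s}\prod_{i=1}^m\|f_i\|_{L^{p_i}(w_i)}^s
\end{equation}
for $g\ge0$ with $\|g\|_{L^{q'}(\nu)}\le1$. Put $h_i=|f_i|^{p_0}/\sigma_i$ and $N_i=(\sigma_iM_{\sigma_i}h_i)^{1/p_0}$. By \eqref{eq:identities} and \eqref{eq:centered},
\begin{equation}\label{eq:N}
\int N_i^{p_i}w_i=\int(M_{\sigma_i}h_i)^{a_i}\sigma_i\lesssim\int h_i^{a_i}\sigma_i=\int|f_i|^{p_i}w_i .
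\end{equation}

For $Q\in\Sp$ let $\widetilde Q=7\sqrt n\,Q$, and let $L=4(m+1)(7\sqrt n)^n$. Denote by $H_Q$ the set of $x\in E_Q$ at which all the ratios
\[
t_0=\frac{L\av{\nu}_{\widetilde Q}}{\nu(x)},\qquad t_i=\frac{L\av{\sigma_i}_{\widetilde Q}}{\sigma_i(x)}\quad(1\le i\le m)
\]
are at least $1$. Chebyshev's inequality gives $|H_Q|\ge|E_Q|-(m+1)|\widetilde Q|/L\ge|Q|/4$. The definition of $\beta$ ensures that $\beta s\ge1$ and $\beta a/a_i'\ge1/p_0$. Hence, for $x\in H_Q$,
\begin{equation}\label{eq:ratios}
t_0\prod_{i=1}^mt_i^{s/p_0}\le\Big(t_0\prod_{i=1}^mt_i^{a/a_i'}\Big)^{\beta s}\lesssim[\vec w]^{\beta s},
\end{equation}
where the last step is the first identity in \eqref{eq:identities}.

For such $x$ we have $Q\subset Q^*\subset B(x,3\diam Q)\subset\widetilde Q$. Estimating each integral by the corresponding centered maximal function at $x$, and then using \eqref{eq:ratios}, we get
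\begin{align*}
\lambda_Q^s\int_Qg\,\nu
&\lesssim|Q|\,\av{\nu}_{\widetilde Q}\,M_\nu g(x)\prod_{i=1}^m\big(\av{\sigma_i}_{\widetilde Q}\,M_{\sigma_i}h_i(x)\big)^{s/p_0}\\
&\lesssim[\vec w]^{\beta s}\,|H_Q|\,\nu(x)\,M_\nu g(x)\prod_{i=1}^mN_i(x)^s .
\end{align*}
Average over $x\in H_Q$ and sum in $Q$. The sets $H_Q$ are disjoint and $\nu=\nu^{1/q'}\prod_iw_i^{s/p_i}$, so H\"older's inequality bounds the left side of \eqref{eq:dual} by a constant times
\[
[\vec w]^{\beta s}\int_{\Rn}M_\nu g\,\Big(\prod_{i=1}^mN_i^s\Big)\nu
\le[\vec w]^{\beta s}\,\|M_\nu g\|_{L^{q'}(\nu)}\prod_{i=1}^m\|N_i\|_{L^{p_i}(w_i)}^s .
\]
Now \eqref{eq:dual} follows from \eqref{eq:centered} and \eqref{eq:N}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $f_i\in L^{p_0}\cap L^{p_i}(w_i)$ and $Q_k=[-k,k)^n$. Theorems~\ref{thmA} and~\ref{thmB} give the required bound for $\chi_{Q_k}T(\vec f\chi_{Q_k^*})$, uniformly in $k$. By (H1), a subsequence of these functions converges a.e.\ to $T\vec f$, and Fatou's lemma gives the bound for $T\vec f$. Truncation shows that $L^{p_0}\cap L^{p_i}(w_i)$ is dense in $L^{p_i}(w_i)$, which yields the extension.
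\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:kernel} needs only the following consequence of (H2):
\[
\sup_B\ \sup_{x,y\in\frac12B}\ \sum_{j\ge1}|2^jB|^{m/p_0}\,\|K(x,\cdot)-K(y,\cdot)\|_{L^{p_0'}((2^jB)^m\setminus(2^{j-1}B)^m)}<\infty .
\]
This is the H\"ormander-type condition of Li \cite{Li}, written for balls. The argument above therefore also proves his extension of Theorem~\ref{thmC}.
\end{remark}

\begin{remark}
For $m=1$ the exponent is $\beta=\max(1,\frac1{p-p_0})$, which for $p_0=1$ is the one in \eqref{eq:A2}. The applications to Fourier multipliers and to Riesz transforms of Schr\"odinger operators in \cite[Section 5]{BCDH} consist in checking (H1) and (H2) and invoking Theorem~\ref{thmC}, so they need no change.
\end{remark}

\end{document}
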